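# Scaling limits of general branching processes with immigration under a Lindeberg condition

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

The source paper [X18, Theorem 4.5] treats homogeneous Crump–Mode–Jagers (CMJ) processes, in which individuals produce litters at a constant rate. It proves convergence in Skorokhod's $J_1$ topology to a continuous-state branching process with immigration (CBI). Its Condition 4.3 requires lifetime moments of order $2\alpha>2$, together with integrability bounds on litters and immigrant groups. Although the limit is written with jumps, that condition forces it to be a diffusion (see §7).

The best other results I know are the following. I cite from memory and could not search the literature.

* For Galton–Watson processes, functional convergence to general limits is due to Grimvall [G] and, with immigration, Li [Li].
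* Sagitov [S] proved finite-dimensional convergence for general CMJ processes without immigration.
* Lambert, Simatos and Zwart [LSZ] proved functional convergence to Feller's diffusion for subcritical, binary, homogeneous processes with finite lifetime variance.
* Xu [X24] allowed several types, age-dependent birth rates, immigration and random characteristics. The limits are diffusions, and moments of order greater than two are assumed.
* Horst and Xu [HX] obtained limits with jumps for Hawkes systems with exponential kernels.

Work on heavy-tailed lifetimes, such as [LS], concerns a different regime with non-Markovian limits.

This paper treats one type, as the source does, and proves three new results.

1. **A uniform-in-time limit theorem for arbitrary reproduction** (Theorem 1). Birth ages form an arbitrary point process, which may depend on the lifetime. The limit may be any conservative CBI process, including those with infinite variation or infinite mean. Each jump is followed by an explicit boundary layer.
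2. **A necessary and sufficient condition for $J_1$ convergence when the limit jumps**, for models in which large families consist essentially of one litter (Theorem 2).
3. **A sharp form of the source's theorem** (Theorem 3). All of Condition 4.3 is replaced by a Lindeberg condition on lifetimes. This condition is necessary already in the binary case.

The proof combines the time-change representation of [CPU] with two uniform lemmas. The general strategy resembles state-space collapse in queueing theory, as developed by Bramson and Williams.

## 2. Statements

Functions on $[0,\infty)$ are extended by zero to negative arguments. For a measure $\nu$, write $\langle\nu\rangle$ for its mass, and put
$$\bar\nu(t)=\nu((t,\infty))\ \ (t\ge0),\qquad f*\nu(t)=\int f(t-s)\,\nu(ds),\qquad \|\nu\|=\sup_x|\nu|([x,x+1]).$$
If $f\geq 0$ is nonincreasing on $[0,\infty)$, then
$$|f*\nu|\le\|\nu\|\Big(f(0)+\int f\Big).\tag{1}$$

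### The model

In the $n$-th model, a *life* is a random pair $(\xi,\chi)$ whose law depends on $n$.

* $\xi$ is a finite point measure on $(0,\infty)$, listing the ages at childbearing with multiplicity. Put $N=\langle\xi\rangle$.
* $\chi\ge0$ is a nonincreasing right-continuous function of age. The main example is $\chi=1_{[0,L)}$, where $L$ is the lifetime.

The first generation is born at the atoms of a finite point measure $\alpha_n$ on $[0,\infty)$. Ancestors already present at time zero contribute a nonincreasing right-continuous function $A_n\ge0$ to the normalized count. Newborn immigrants arrive at the atoms of a locally finite point measure $I_n$ on $(0,\infty)$. The pair $(\alpha_n,A_n)$, the measure $I_n$ and the lives are independent.

Label individuals by their birth times $\theta_1\le\theta_2\le\cdots$, with $\theta_i=\infty$ if there is no $i$-th individual. Give the $i$-th individual the life $(\xi_i,\chi_i)$ from an i.i.d. sequence. Then $\theta_{k+1}$ is measurable with respect to
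$$\mathcal G_k=\sigma\big(\alpha_n,A_n,I_n,(\xi_i,\chi_i)_{i\le k}\big).$$
The normalized population and the normalized number of pending births are
$$Z_n(t)=A_n(t)+\frac1n\sum_{\theta_i\le t}\chi_i(t-\theta_i),\qquad P_n(t)=\frac1n\Big(\bar\alpha_n(t)+\sum_{\theta_i\le t}\bar\xi_i(t-\theta_i)\Big).$$

### Hypotheses

As in the source, the time scale satisfies $\gamma_n\to\infty$ and $\gamma_n=O(n)$.

**(H1)** In $J_1$,
$$S_n(u):=\frac1n\sum_{i\le n\gamma_nu}(N_i-1)\Rightarrow S(u),\qquad H_n(t):=\frac1nI_n((0,\gamma_nt])\Rightarrow H(t).$$
Here $S$ is a Lévy process without negative jumps and $H$ is a subordinator, with $Ee^{-zS(1)}=e^{\Psi(z)}$ and $Ee^{-zH(1)}=e^{-\Phi(z)}$. The non-explosion condition $\int_{0+}dz/|\Psi(z)|=\infty$ holds.

**(H2)** The probability measures $\mu_n=E[\xi;N\le n]/E[N;N\le n]$ converge weakly to a non-arithmetic law $\mu$, that is, one not carried by any $d\mathbb Z$. Their means $a_n$ converge to $a\in(0,\infty)$. For every $\delta>0$,
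$$\int_{\delta\gamma_n}^\infty t\,\mu_n(dt)\to0,\qquad n\gamma_nP\big(\bar\xi(\delta\gamma_n)>\delta n\big)\to0.$$
We do not require $a$ to be the mean of $\mu$.

**(H3)** The variables $\chi(0)^2$ are uniformly integrable in $n$. The functions $f_n=E\chi$ satisfy $\int f_n\to\eta\in(0,\infty)$ and $\lim_{R\to\infty}\limsup_n\int_R^\infty f_n=0$.

**(H4)** $x_n:=\langle\alpha_n\rangle/n\Rightarrow x$, and $A_n(\delta\gamma_n)+\bar\alpha_n(\delta\gamma_n)/n\to0$ in probability for every $\delta>0$.

Take $x,S,H$ independent. We use the following theorem of Caballero, Pérez Garmendia and Uribe Bravo [CPU]. Almost surely,
$$X(t)=x+S\Big(a^{-1}\int_0^tX(s)\,ds\Big)+H(t)\tag{2}$$
has a unique nonnegative càdlàg solution up to explosion. This solution is the CBI process with branching mechanism $\Psi/a$ and immigration mechanism $\Phi$. Under (H1) it does not explode [KW].

### Boundary layers

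Put
$$c=\eta/a,\qquad U_n=\sum_{j\ge0}\mu_n^{*j},\qquad m_n=f_n*U_n.$$
A *burst* is a pair $(\tau,F)$, consisting of a time and a measure, of one of three kinds:

* the initial burst $(0,\alpha_n/n)$;
* a family burst $(\theta_i,\xi_i(\cdot-\theta_i)/n)$;
* an immigration burst $(\tau,I_n(\{\tau\})\delta_\tau/n)$.

An *$\varepsilon$-burst* is the initial burst or a burst with $\langle F\rangle>\varepsilon$. The *layer* of a burst is
$$\ell_F(t)=m_n*F(t)-c\langle F\rangle1_{\{t\ge\tau\}}.$$
We say that the process starts in equilibrium if

**(E)** $\sup_{t\ge0}|A_n(t)+\ell_{\alpha_n/n}(t)|\to0$ in probability.

**Theorem 1.** Assume (H1)–(H4). For every $T$, the probability of infinitely many births before $\gamma_nT$ tends to zero, and the following hold.

(a) $P_n(\gamma_n\cdot)\Rightarrow X$ in $J_1$.

(b) The constant $K=c+\limsup_n\sup_t m_n(t)$ is finite, and for all $\varepsilon,T>0$,
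$$\sup_{0\le t\le\gamma_nT}\Big|Z_n(t)-A_n(t)-cP_n(t)-\sum_{\varepsilon\text{-bursts}}\ell_F(t)\Big|\le K\varepsilon+o_P(1).$$

(c) $Z_n(\gamma_n\cdot)\Rightarrow cX$ in finite-dimensional distributions on $(0,\infty)$. If $X$ is continuous, the convergence holds in the locally uniform topology on $(0,\infty)$, and on $[0,\infty)$ under (E).

**Theorem 2.** Assume (H1)–(H4) and (E), and suppose that $X$ jumps with positive probability. Suppose also that
$$n\gamma_nP\big(N-\max_t\xi(\{t\})>\delta n\big)\to0\quad\text{for all }\delta>0.\tag{3}$$
Then $Z_n(\gamma_n\cdot)\Rightarrow cX$ in $J_1$ if and only if $\sup_t|f_n(t)-c\bar\mu_n(t)|\to0$. Otherwise the sequence is not $J_1$-tight.

For example, take a Bellman–Harris process started from newborns. Here $\xi=N\delta_L$ with $N$ and $L$ independent, and $\chi=1_{[0,L)}$. Then $f_n=\bar\mu_n$ and $m_n=c=1$, so $J_1$ convergence holds for every limit allowed by (H1).

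### The source's model

Lifetimes $L$ have law $\Lambda_n$ on $(0,\infty)$, and $\chi=1_{[0,L)}$. During life, nonempty litters with generating function $g^{(n)}$ occur at rate $\lambda_n$. Immigrant groups with generating function $h^{(n)}$ arrive at rate $\zeta_n\to\zeta$. We keep the source's Conditions 4.1 and 4.4:

* $\gamma_n/n\to\gamma_*\geq0$, $\lambda_n\to\lambda>0$, $EL\to\eta>0$, $EL^2/2\to\sigma>0$, and $\gamma_n(1-\lambda_nEL)\to b$. In particular $\lambda\eta=1$.
* The functions $\phi_n(z)=n\gamma_n[g^{(n)}(1-z/n)-(1-z/n)]$ and $\psi_n(z)=\gamma_n[1-h^{(n)}(1-z/n)]$ converge locally uniformly to $\phi$ and $\psi$. The $\phi_n$ are uniformly Lipschitz on bounded intervals.
* There are $z_n$ ancestors, with $z_n/n\Rightarrow Z_0$. Their residual lifetimes are i.i.d., with density proportional to $E[e^{-\beta(L-t)/\gamma_n};L>t]$ for a fixed $\beta\ge0$.

Put
$$c=\eta^2/\sigma,\qquad \Psi(z)=bz+\gamma_*\lambda^2\sigma z^2+\phi(z).$$
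Let $Z$ be the CBI process started from $Z_0$ with branching mechanism $\lambda\Psi(cz)$ and immigration mechanism $\zeta\psi(cz)$. Consider the Lindeberg condition

**(L)** $E[L^2;L>\delta\gamma_n]\to0$ for every $\delta>0$.

This is weaker than uniform integrability of $L^2$.

**Theorem 3.**

(i) Under (L), $Z_n(\gamma_n\cdot)\Rightarrow Z$ in finite-dimensional distributions. Moreover, (E) and the expansion of Theorem 1(b) hold.

(ii) Under (L), convergence holds in $J_1$ on $[0,\infty)$ if and only if either $Z$ is almost surely continuous, or $\sigma=\eta^2$ and $\Lambda_n\Rightarrow\mathrm{Exp}(\lambda)$.

(iii) Suppose that all litters have size one, there is no immigration, $\gamma_*>0$, and $z_n$ is deterministic with $Z_0>0$. Then (L) is necessary even for convergence of the one-dimensional distributions to those of $Z$.

Our constants agree with those of [X18] when $\lambda=1$. For other $\lambda$ the printed constants need correction. The critical birth–death chain with rates $\lambda$ and $\gamma_n=n$ has limiting mechanism $\lambda z^2$, as above, whereas the printed formula gives $\lambda^3z^2$.

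## 3. A uniform law of large numbers

The first lemma holds simultaneously for all ordered sequences of ages. We can therefore apply it even though birth times depend on the lives.

**Lemma 1.** For each $n$, let $y_1,\dots,y_{k_n}$ be i.i.d. nonincreasing random functions from $[0,\infty)$ to $[0,\varepsilon_n]$, with mean $g$. Suppose $\varepsilon_n\to0$ and $k_nEy_1(0)^2=O(1)$. For every $\delta>0$, on an event of probability tending to one,
$$\Big|\sum_{i\le k}\big(y_i(s_i)-g(s_i)\big)\Big|\le\delta\Big(1+\sum_{i\le k}g(s_i)\Big)$$
for all $k\le k_n$ and all $s_1\ge\dots\ge s_k\ge0$.

*Proof.* We use bracketing separately in each size class. Assume $\delta\le1$. For an integer $p$ put $u=2^p$, and let
$$y_i^p=y_i1_{\{1/(2u)<y_i(0)\le1/u\}},\qquad g_p=Ey_1^p.$$
Only classes $p\ge p_n$ occur, where $p_n\to\infty$. The second moment bound gives $k_ng_p(0)\le Cu$. Ignore classes with $g_p(0)=0$.

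Let $J=\lceil2\log u/\log(1+\delta)\rceil$. Partition $[0,\infty)$ into the intervals
$$D_j=\{s:(1+\delta)^{-j-1}<g_p(s)/g_p(0)\le(1+\delta)^{-j}\},\qquad 0\le j<J,$$
and the remaining interval $D_J$. By monotonicity, expectation commutes with the supremum and infimum over an interval. Hence, for $s\in D_j$,
$$E\sup_{D_j}y_1^p-E\inf_{D_j}y_1^p\le\delta g_p(s)+u^{-2}g_p(0).$$

Split $\{1,\dots,k_n\}$ into at most $u^2$ consecutive blocks of length at most $\lceil k_n/u^2\rceil$. Given $k$ and $(s_i)$, label an index $i\le k$ by the $j$ for which $s_i\in D_j$. Label the indices $i>k$ by a star.

Each label occupies a run of consecutive indices. So at most $J+1$ blocks are *mixed*, meaning that they contain more than one label. A mixed block has at least two elements, so its length is at most $2k_n/u^2$.

Bracket the $i$-th summand as follows:

* between $0$ and $y_i^p(0)$ in a mixed block;
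* between $\inf_{D_j}y_i^p$ and $\sup_{D_j}y_i^p$ in a block labelled $j$;
* by zero in a starred block.

This gives $V^-\le\sum_{i\le k}y_i^p(s_i)\le V^+$. With $G_p=\sum_{i\le k}g_p(s_i)$,
$$EV^-\le G_p\le EV^+,\qquad EV^+-EV^-\le\delta G_p+C(J+2)/u.$$

A bracket is determined by the run of unmixed blocks belonging to each label. There are therefore at most $(u^4+1)^{J+2}\le e^{C_\delta p^2}$ brackets. Each $V^\pm$ is a sum of independent variables in $[0,1/u]$, and so has variance at most $EV^\pm/u$. Bernstein's inequality gives
$$P\big(|V^\pm-EV^\pm|>\delta EV^\pm+u^{-1/2}\big)\le2e^{-\delta\sqrt u/3}.$$
The sum of these probabilities over all brackets and all $p\ge p_n$ tends to zero. Outside their union,
$$\Big|\sum_{i\le k}y_i^p(s_i)-G_p\Big|\le3\delta G_p+C_\delta p2^{-p}+2^{-p/2}$$
for all $p$, $k$ and $(s_i)$. Sum over $p\ge p_n$ and replace $\delta$ by $\delta/3$. ∎

## 4. A uniform Tauberian lemma

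Call a sequence $w_n\to\infty$ *admissible* if
$$\int s\min\big(1,\sqrt{s/w_n}\big)\,\mu_n(ds)\to0.$$
By (H2), $\delta\gamma_n$ is admissible for every $\delta>0$.

**Lemma 2.** Assume (H2) and (H3), and let $w_n$ be admissible. Given $A,\delta>0$, there is $\delta'>0$ with the following property. For all large $n$, all signed measures $\nu$ with $\|\nu\|\le A$, and all real $t,p$,
$$\sup_{|s-t|\le w_n}|\bar\mu_n*\nu(s)-p|\le\delta'\quad\Longrightarrow\quad|f_n*\nu(t)-cp|\le\delta.$$

*Proof.* Translate so that $t=0$. Arguing by contradiction, take $\nu_n,p_n$ along a subsequence for which the supremum tends to zero. It suffices to show that $f_n*\nu_n(0)-cp_n\to0$ along a further subsequence.

By (1), $p_n$ is bounded. Subtracting $p_n/a_n$ times Lebesgue measure, we may assume $p_n=0$. Thus $v_n:=\bar\mu_n*\nu_n$ is uniformly bounded and tends to zero uniformly on $[-w_n,w_n]$.

*Step 1: along a subsequence, there is $\rho$ such that $\nu_n((s,t])\to\rho(t-s)$ locally uniformly.*

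We have
$$(\nu_n-\mu_n*\nu_n)((s,t])=v_n(t)-v_n(s).$$
Since $(\mu_n)$ is tight, it follows that $(\nu_n-\mu_n^{*j}*\nu_n)((s,t])\to0$ locally uniformly for each fixed $j$. The same holds with $\mu_n^{*j}$ replaced by $Q_n=j_n^{-1}\sum_{j<j_n}\mu_n^{*j}$, provided $j_n\to\infty$ slowly enough.

Let $\nu_n^\pm$ be the positive and negative parts of $\nu_n$. The positive measures $\pi_n^\pm=Q_n*\nu_n^\pm$ satisfy
$$\|\pi_n^\pm\|=O(1),\qquad\|\pi_n^\pm-\mu_n*\pi_n^\pm\|=O(1/j_n).$$
Pass to vague limits $\pi^\pm$. For continuous compactly supported $h$, the functions $h*\pi_n^\pm$ are uniformly bounded and converge locally uniformly. Hence $h*\pi^\pm$ is invariant under convolution with $\mu$.

The Choquet–Deny theorem states that a bounded continuous function invariant under a non-arithmetic law is constant [F, Chapter XI]. So $\pi^\pm$ are multiples of Lebesgue measure. Since $\pi_n^\pm$ are positive, their masses on intervals converge locally uniformly. This proves Step 1.

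*Step 2: $\rho=0$.* We prove a uniform version of Wiener's lemma, using the idea of Beurling's contraction theorem [B].

Let
$$\Gamma_n(\omega)=\int e^{i\omega t}\bar\mu_n(t)\,dt=\frac{\hat\mu_n(\omega)-1}{i\omega}.$$
Choose $0<h<h'$ and $d>0$ such that $\mu_n([h,h'])\ge d$ for large $n$. Put $\omega_0=\pi/(2h')$. For $0<\omega\le\omega_0$, let $D=\int(1-\cos\omega t)\,\mu_n(dt)$. The function $\sin\omega t$ is nonnegative on $[0,\pi/\omega]$. Applying the Cauchy–Schwarz and Markov inequalities on the complement gives
$$\int\sin\omega t\,\mu_n(dt)\ge\frac{2dh\omega}{\pi}-\Big(\frac{2Da_n\omega}{\pi}\Big)^{1/2}.$$
So either $D$ or this integral exceeds a fixed positive multiple of $\omega$. Therefore $|\Gamma_n|$ is bounded below on $[-\omega_0,\omega_0]$, uniformly for large $n$.

Fix a Schwartz function $\varphi$ with $\int\varphi=1$ and $\hat\varphi$ supported in $[-\omega_0,\omega_0]$. Define $q_n$ by $\hat q_n=\hat\varphi/\Gamma_n$ on this interval and $\hat q_n=0$ elsewhere. Then $|q_n|\le C$ and
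$$|\hat q_n(\omega)-\hat q_n(\omega')|\le C|\hat\varphi(\omega)-\hat\varphi(\omega')|+C|\Gamma_n(\omega)-\Gamma_n(\omega')|.$$
Take $\omega'=\omega+1/r$. Plancherel's identity and Cauchy–Schwarz give
$$\int_{r\le|t|\le2r}|q_n|\le C\sqrt r\,\big\|(e^{it/r}-1)q_n\big\|_2\le Cr^{-1/2}+C\sqrt r\,\big\|\min(1,t/r)\bar\mu_n\big\|_2.$$
Write $\bar\mu_n=\int1_{[0,s)}\,\mu_n(ds)$. By Minkowski's inequality, the last term is at most
$$C\int s\min\big(\sqrt{r/s},\sqrt{s/r}\big)\,\mu_n(ds).$$
Summing over $r=R,2R,4R,\dots$ yields
$$\int_{|t|\ge R}|q_n|\le CR^{-1/2}+C\int s\min\big(1,\sqrt{s/R}\big)\,\mu_n(ds).$$
Thus $\|q_n\|_1=O(1)$ and $\int_{|t|>w_n}|q_n|\to0$. Since $\varphi=q_n*\bar\mu_n$, we get
$$\varphi*\nu_n(0)=q_n*v_n(0)\to0.$$
By Step 1 and the bound on $\|\nu_n\|$, the left side tends to $\rho$. Hence $\rho=0$.

*Step 3.* We have
$$f_n*\nu_n(0)=\int_{(0,\infty)}\nu_n((-y,0])\,(-df_n)(y).$$
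The part $y\le R$ tends to zero by Steps 1 and 2. For $R\ge1$, the rest is at most $C\int_{R/2}^\infty f_n$, which is small by (H3). ∎

Since $\bar\mu_n*U_n=1_{[0,\infty)}$ and $\liminf_n\bar\mu_n(h)>0$ for some $h>0$, we have $\|U_n\|=O(1)$. So $K<\infty$ by (1). Lemma 2 with $\nu=U_n$ gives a uniform renewal theorem:
$$\sup_{t\ge w_n}|m_n(t)-c|\to0\quad\text{for every admissible }w_n.\tag{4}$$

## 5. Proof of Theorem 1

Put $Y=(N-1)/n$. By (H1) and the classical convergence criteria for triangular arrays, $n\gamma_nE[Y\wedge1]$ and $n\gamma_nE[Y^2\wedge1]$ are bounded. Since $\gamma_n=O(n)$, it follows that
$$E[N;N\le n]=1+O(\gamma_n^{-1}),\qquad E[N^2;N\le n]=O(n/\gamma_n),\qquad P(N>\varepsilon n)=O_\varepsilon\big((n\gamma_n)^{-1}\big).\tag{5}$$

Define
$$C_n(t)=\frac{\#\{i:\theta_i\le\gamma_nt\}}{n\gamma_n},\qquad X_n(t)=P_n(\gamma_nt).$$
Counting births gives, whenever $C_n(t)<\infty$,
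$$X_n(t)=x_n+S_n(C_n(t))+H_n(t).\tag{6}$$

Fix $M,T>0$ and put $k_n=\lfloor Mn\gamma_n\rfloor$. In Steps 1–3 we consider only individuals $i\le k_n$, and only births and bursts up to time $\gamma_nT$. Let $B=n^{-1}\sum\delta_{\theta_i}$, summed over these births. Call a time $s$ *good* if $s\le\gamma_nT$ and $s<\theta_{k_n}$.

### Step 1. The bound $\|B\|=O_P(1)$

Let $k\le k_n$ with $\theta_k\le\gamma_nT$. Each of the first $k$ individuals belongs to the first generation, is an immigrant, or is a child of one of the first $k$. Children born after $\theta_k$ are not among the first $k$. Hence
$$\frac1n\sum_{i\le k}\bar\xi_i(\theta_k-\theta_i)\le x_n+H_n(T)+\sup_{[0,M]}S_n=O_P(1).$$

By (5), Lemma 1 applies to $y_i=n^{-1}\bar\xi_i1_{\{N_i\le n/\sqrt{\gamma_n}\}}$. Also by (5), the corresponding truncated mean measure differs from $\mu_n$ by $o(1)$ in total variation. So there are $h,d>0$ with $nEy_1(h)\ge d$ for large $n$. Lemma 1 with $\delta=1/2$ now gives
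$$\max_k\frac1n\#\{i\le k:\theta_i\ge\theta_k-h\}=O_P(1).$$
Taking $k$ to be the last index in any given interval of length $h$ proves the claim.

### Step 2. Bursts are short and well separated

Fix $\varepsilon>0$. By (H1) and (H4), the number and total mass of the $\varepsilon$-bursts are $O_P(1)$. By (H2) and (H4), for every $\delta>0$,
$$\sum_{\varepsilon\text{-bursts}}\bar F(\tau+\delta\gamma_n)=o_P(1).$$
We also claim that
$$\lim_{\delta\to0}\limsup_nP(\text{two }\varepsilon\text{-bursts lie within time }\delta\gamma_n)=0.\tag{7}$$

For pairs containing no family burst, this follows from the $J_1$ convergence of $H_n$.

For the other pairs, work on $\{\|B\|\le A\}$. For large $n$, an interval of length $2\delta\gamma_n$ then contains at most $l=\lceil3A\delta n\gamma_n\rceil$ births. The probability that two family $\varepsilon$-bursts have indices within $l$ of each other is at most $k_nlP(N>\varepsilon n)^2=O(\delta)$.

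The time $\tau$ of an initial or immigration burst is $\mathcal G_0$-measurable. So the number of births strictly before $\tau-\delta\gamma_n$, capped at $k_n$, is a $(\mathcal G_k)$-stopping time. Given $\mathcal G_0$, the probability that one of the next $l$ lives has $N>\varepsilon n$ is $O(\delta)$. There are $O_P(1)$ such times $\tau$. Together with Step 1, this proves (7).

Now take $\varepsilon=1/j$, choose $\delta_j\le j^{-2}$ small enough in (7), and let $j=j(n)\to\infty$ slowly. This produces $\varepsilon_n\to0$ and an admissible $w_n=o(\varepsilon_n\gamma_n)$ with three properties:

* With probability tending to one, the $\varepsilon_n$-bursts are more than $3w_n$ apart.
* $\sum_{\varepsilon_n\text{-bursts}}\bar F(\tau+w_n)=o_P(1)$.
* $k_nP(\chi(0)>\varepsilon_nn)\to0$. This uses (H3) and $\gamma_n=O(n)$.

### Step 3. The expansion

Let $\mu_n'=E[\xi;N\le\varepsilon_nn]$. By (5), the positive measure $E[\xi;\varepsilon_nn<N\le n]$ has mass $O(1/(\varepsilon_n\gamma_n))$. Splitting its first moment at $w_n$ shows that
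$$\int(1+t)\,|\mu_n-\mu_n'|(dt)\to0.$$
By (H3), the function $E[\chi;\chi(0)>\varepsilon_nn]$ tends to zero both at the origin and in $L^1$.

Apply Lemma 1 to $n^{-1}\bar\xi_i1_{\{N_i\le\varepsilon_nn\}}$ and to $n^{-1}\chi_i1_{\{\chi_i(0)\le\varepsilon_nn\}}$, with $s_i=s-\theta_i$. By Step 1 and (1), uniformly over good $s$,
$$Z_n(s)=A_n(s)+f_n*B(s)+o_P(1),\tag{8}$$
$$P_n(s)=\bar\mu_n*B(s)+\sum_{\varepsilon_n\text{-bursts},\ \tau\le s}\bar F(s)+o_P(1).\tag{9}$$

Next consider any interval of good times of length at most $3w_n$. By Step 1, the arguments of $S_n$ and $H_n$ in (6) range over intervals of length $o_P(1)$. By $J_1$ tightness, each of these processes has oscillation $o_P(1)$ there after one jump is removed. That jump either belongs to an $\varepsilon_n$-burst or has size $o(1)$, and there is at most one such burst. Thus, uniformly over these intervals,
$$P_n-\sum_{\varepsilon_n\text{-bursts}}\langle F\rangle1_{[\tau,\infty)}\quad\text{has oscillation }o_P(1).\tag{10}$$
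This includes intervals containing zero, where the initial burst accounts for $x_n$.

Let $t\ge0$ be such that $t+w_n$ is good. Let $(\tau,F)$ be the unique $\varepsilon_n$-burst with $\tau\in[t-2w_n,t+w_n]$, and put $F=0$ if there is none. Set
$$\nu=B-U_n*F.$$
Then $\|\nu\|=O_P(1)$ uniformly in $t$. Since $\bar\mu_n*U_n*F(s)=F((-\infty,s])$, equations (9) and (10) give, for $|s-t|\le w_n$,
$$\bar\mu_n*\nu(s)=P_n(s)-\langle F\rangle1_{\{s\ge\tau\}}+o_P(1)=P_n(t)-\langle F\rangle1_{\{t\ge\tau\}}+o_P(1).$$
Lemma 2 and (8) yield, uniformly in these $t$,
$$Z_n(t)=A_n(t)+cP_n(t)+\ell_F(t)+o_P(1).\tag{11}$$

For large $n$, every layer satisfies $|\ell_F|\le K\langle F\rangle$ and vanishes before its burst time. By (4) and Step 2, for fixed $\varepsilon$,
$$\sum_{\varepsilon\text{-bursts}}\ \sup_{t\ge\tau+2w_n}|\ell_F(t)|=o_P(1).\tag{12}$$
So (11) implies the bound in (b) at all times $t$ for which $t+w_n$ is good.

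Apply this with $M+1$ and $T+1$ in place of $M$ and $T$. By Step 1 and $w_n=o(\gamma_n)$, the bound in (b) holds on
$$\{0\le t\le\gamma_nT:\ C_n(t/\gamma_n)\le M\}.$$

### Step 4. Identification of the limit

Use this localized bound with $\chi=1_{[0,1)}$ and $A_n=0$. Then $c=1/a$ and $Z_n(s)=B((s-1,s])$. Integrate over $[0,\gamma_nt]$ and divide by $\gamma_n$. The layers contribute $o_P(1)$, by (12) and $w_n=o(\gamma_n)$. Letting $\varepsilon\to0$ gives
$$\sup_{t\le T,\ C_n(t)\le M}\Big|aC_n(t)-\int_0^tX_n\Big|=o_P(1).\tag{13}$$

By Step 1, each sequence $C_n\wedge M$ is tight and has continuous limits. Take a subsequence and a Skorokhod representation on which $x_n,S_n,H_n$ and all $C_n\wedge M$, $M\in\mathbb N$, converge almost surely. We may assume that the errors in (13) vanish almost surely too.

The limits of $C_n\wedge M$ have the form $C\wedge M$, where $C:[0,\infty)\to[0,\infty]$ is continuous and nondecreasing, with $C(0)=0$. Since $S$ has no negative jumps, (6) and (13) give, for $s<t$ with $C(t)<\infty$,
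$$\int_s^t\big[x+S(C(r)-)+H(r)\big]dr\le a\big(C(t)-C(s)\big)\le\int_s^t\big[x+S(C(r))+H(r)\big]dr.\tag{14}$$
The integrand on the right is nonnegative, because $X_n\ge0$.

We claim that $C$ is almost surely never constant at a jump time of $S$. Suppose that $C=u$ on an open interval, where $u>0$ is such a jump time. Let $t_0$ be the first time $C$ reaches $u$. Letting $r\uparrow t_0$ in the nonnegative integrand shows that $x+S(u-)+H(r)\ge0$ for all $r\ge t_0$. The lower bound in (14) then forces
$$x+S(u-)+H(q)=0$$
at every rational $q$ in the interval.

If $S$ is a subordinator, the upper integrand in (14) therefore vanishes before $t_0$. This gives $u=0$, a contradiction.

Otherwise $S$ is not compound Poisson, so its potential measures have no atoms [Be, Chapter I]. By the compensation formula, $S$ almost surely never jumps from the independent level $-x-H(q)$. This proves the claim.

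The two integrands in (14) consequently differ at only countably many times. So $x+S\circ C+H$ solves (2) up to explosion. By [CPU] it equals $X$, and $C$ is finite everywhere. In particular $C_n(T)$ is tight. This proves the non-explosion assertion and removes the localization in (b).

It remains to prove $J_1$ convergence. We use the sequential criterion [EK, Proposition 3.6.5]: along times tending to $t$, values may approach only the left limit or the value at $t$, and only in that order.

For $S_n\circ C_n\to S\circ C$, this is immediate when $S$ is continuous at $C(t)$. Otherwise $C$ takes the value $C(t)$ only once, and the criterion transfers from $S_n$ because $C_n$ is monotone.

By (7), $S\circ C$ and $H$ almost surely have no common jump. Indeed, a common jump would produce a family burst and an immigration burst, both of size bounded below, at distance $o(\gamma_n)$. Addition is $J_1$-continuous at pairs without common jumps, so (6) proves (a).

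Finally, by (10), a noninitial $\varepsilon$-burst produces a jump of $X_n$ of size at least $\varepsilon-o_P(1)$. A CBI process has no fixed discontinuities. So for fixed $t>0$, with probability tending to one, there is no such burst within $2w_n$ of $\gamma_nt$. If $X$ is continuous, then with probability tending to one there is none before $\gamma_nT$. Part (c) now follows from (a), (b), (12) and (H4). ∎

## 6. Proof of Theorem 2

Put $d_n=f_n-c\bar\mu_n$ and $e_n=m_n-c1_{[0,\infty)}$. Then
$$e_n=d_n*U_n,\qquad d_n=e_n-e_n*\mu_n.$$
So $\sup|e_n|\to0$ implies $\sup|d_n|\to0$.

Conversely, suppose $\sup|d_n|\to0$. Then $e_n\to0$ uniformly on $[0,R_n]$ for some $R_n\to\infty$. By (H3),
$$\lim_{R\to\infty}\liminf_n\int_0^R\bar\mu_n=\eta/c=a.$$
Thus the $\mu_n$ have uniformly integrable first moments, and $R_n$ is admissible. By (4), $\sup|e_n|\to0$. The criterion in the theorem is therefore equivalent to $\sup|e_n|\to0$.

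Fix $\varepsilon>0$. By (3) and Step 2, each noninitial $\varepsilon$-burst satisfies $F=\langle F\rangle\delta_{\tau'}+o_P(1)$ in total variation, for some $\tau'\in[\tau,\tau+w_n]$. By (7) and (H4), $A_n$ is negligible near these bursts. Hence (10) and (11) give, uniformly for $t\in[\tau-w_n,\tau+2w_n]$,
$$\begin{aligned}Z_n(t)&=cP_n(\tau-)+\langle F\rangle m_n(t-\tau')+o_P(1),\\ cP_n(t)&=cP_n(\tau-)+c\langle F\rangle1_{\{t\ge\tau\}}+o_P(1).\end{aligned}\tag{15}$$

*Sufficiency.* Suppose $\sup|e_n|\to0$. On each of these disjoint intervals, use the piecewise linear time change that fixes the endpoints and sends $\tau$ to $\tau'$. It moves times by $o(\gamma_n)$, and it matches the two paths in (15) up to $o_P(1)$.

Elsewhere, Theorem 1(b), (12) and (E) give $|Z_n-cP_n|\le K\varepsilon+o_P(1)$. Since $\varepsilon$ is arbitrary, Theorem 1(a) yields $J_1$ convergence.

*Necessity.* Suppose that, along a subsequence, $|m_n(s_n)-c|\ge d>0$ for some $s_n\geq0$. By (4), $s_n\le w_n$ eventually. Also $m_n(0)\ge f_n(0)\ge d'>0$ for large $n$, by (H3).

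Since $X$ can jump, for suitable $\varepsilon,T$ a noninitial $\varepsilon$-burst occurs before $\gamma_nT$ with probability bounded below. On that event, (15) gives
$$|Z_n(\tau')-Z_n(\tau-w_n)|\ge\varepsilon d'-o_P(1),$$
$$|Z_n(\tau'+w_n)-Z_n(\tau'+s_n)|\ge\varepsilon d-o_P(1).$$
These are two increments of size bounded below, on nonoverlapping intervals inside a window of length $o(\gamma_n)$. This contradicts $J_1$ tightness. ∎

## 7. Proof of Theorem 3

### Parts (i) and (ii)

The second moments of $\Lambda_n$ are bounded. Arguing along subsequences, we may assume $\Lambda_n\Rightarrow\Lambda$, where $\Lambda$ has mean $\eta$. Hypothesis (H3) holds with $f_n=\bar\Lambda_n$.

Let $\kappa_n$ be the mean litter size. The Lipschitz condition gives $\kappa_n-1=-\phi_n'(0)/\gamma_n=O(1/\gamma_n)$. Hence $EN=1+O(1/\gamma_n)$.

**Hypothesis (H1).** For fixed $z\ge0$,
$$v_n:=1-g^{(n)}(e^{-z/n})=\frac zn-\frac{z^2}{2n^2}-\frac{\phi(z)+o(1)}{n\gamma_n}.$$
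By (L), $E[(L/n)^2\wedge(L/n)^3]=o(n^{-2})$. Taylor expansion therefore gives
$$\log Ee^{-zN/n}=\log Ee^{-\lambda_nv_nL}=-\lambda_nv_nEL+\Big(\lambda^2\sigma-\frac12\Big)\frac{z^2}{n^2}+o(n^{-2}).$$
It follows that $n\gamma_n\log Ee^{-z(N-1)/n}\to\Psi(z)$. Similarly,
$$-\log Ee^{-zH_n(1)}=\zeta_n\psi_n\big(n(1-e^{-z/n})\big)\to\zeta\psi(z).$$
Both limits are continuous at zero, so $S_n(1)$ and $H_n(1)$ converge in law. For random walks and Lévy processes this implies $J_1$ convergence. Non-explosion follows from $|\Psi(z)|=O(z)$ at zero.

**Hypothesis (H2).** The mean measure $E\xi(dt)=\lambda_n\kappa_n\bar\Lambda_n(t)\,dt$ converges to the non-arithmetic law $\lambda\bar\Lambda(t)\,dt$. Its first moment tends to $a=\lambda\sigma$. By (L), the contribution of $t>\delta\gamma_n$ to that moment tends to zero. Markov's inequality then gives the last condition in (H2).

By (5), the measure $E[\xi;N>n]$ has mass $O(1/\gamma_n)$. Splitting its first moment at $\delta\gamma_n$ and letting $\delta\to0$ gives
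$$\int(1+t)\,|\mu_n-E\xi|(dt)\to0.\tag{16}$$
So (H2) holds, and $c=\eta/a=\eta^2/\sigma$.

**Condition (3).** Let $\Pi$ be the number of litters, and write their sizes as $1+D_j$. Condition (L) and a Poisson tail bound give $P(\Pi>\delta n)=o(n^{-2})$.

If $\sum_jD_j-\max_jD_j>\delta n$, then $\sum_{j\ne k}D_jD_k>\delta^2n^2$. The latter sum has mean $E[\Pi(\Pi-1)](\kappa_n-1)^2=O(\gamma_n^{-2})$. Markov's inequality proves (3).

**Hypotheses (H4) and (E).** Let $R$ be an ancestor's residual lifetime, with law $\varrho_n$. By (L),
$$\int(1+t)\Big|E[e^{-\beta(L-t)/\gamma_n};L>t]-\bar\Lambda_n(t)\Big|dt\le E\big[(L+L^2)\min(1,\beta L/\gamma_n)\big]\to0.$$
With (16), this gives $\int(1+t)|\varrho_n-\mu_n|(dt)\to0$. We claim that, uniformly in $t$,
$$A_n(t)=\frac{z_n}n\bar\mu_n(t)+o_P(1),\qquad\frac{\alpha_n([0,t])}n=\frac{z_n}n\lambda\int_0^t\bar\mu_n+o_P(1).\tag{17}$$

The first statement is the distribution-free Glivenko–Cantelli theorem.

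For the second, children beyond the first in each litter have conditional expected number $O(z_n/\gamma_n)$, so they are negligible. Given the residual lifetimes $R_j$, litter times form a Poisson process with mean function $\lambda_n\sum_j(R_j\wedge t)$. We have $ER=O(1)$ and $E[R;R>\delta n]\to0$. Truncation at $\delta n$ and Chebyshev's inequality prove the second statement at any deterministic sequence $t_n\in[0,\infty]$. Monotonicity and a finite quantile grid for the continuous function $\int_0^t\bar\mu_n$ make it uniform.

Thus (H4) holds with $x=\lambda aZ_0=Z_0/c$.

Put $\tilde\alpha_n(dt)=(z_n/n)\lambda\bar\mu_n(t)\,dt$. By (17), Lemma 2 applies at every time to $\nu=U_n*(\alpha_n/n-\tilde\alpha_n)$, with $p=0$. Hence, uniformly in $t$,
$$m_n*(\alpha_n/n)(t)=\frac{z_n}n\lambda\int_0^t\bar\Lambda_n+o_P(1)=\frac{z_n}n\big(1-\bar\mu_n(t)\big)+o_P(1).$$
Adding $A_n(t)$ and subtracting $c\langle\alpha_n\rangle/n=z_n/n+o_P(1)$ proves (E).

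**Conclusion.** The process $cX$ starts from $Z_0$. It has branching mechanism $\Psi(cz)/(ac)=\lambda\Psi(cz)$ and immigration mechanism $\zeta\psi(cz)$. Theorem 1 proves (i) and the continuous case of (ii).

If $Z$ can jump, Theorem 2 shows that $J_1$ convergence is equivalent to
$$\sup_{t\geq0}\Big|\bar\Lambda_n(t)-c\lambda\int_t^\infty\bar\Lambda\Big|\to0.$$
At $t=0$ this forces $c=1$. It then forces $\bar\Lambda(t)=\lambda\int_t^\infty\bar\Lambda$, so $\bar\Lambda(t)=e^{-\lambda t}$. The converse holds because distribution functions converge uniformly to a continuous limit. This proves (ii).

### Part (iii)

We use a result of Lambert [La] for binary homogeneous processes. The population at time $t$ descending from one ancestor, conditioned to be nonzero, is geometric on $\{1,2,\dots\}$ with mean $W_n(t)$. This holds whatever the ancestor's lifetime. The function $W_n$ is nondecreasing and satisfies
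$$\int_{[0,\infty)}e^{-rt}\,dW_n(t)=\Big(1-\lambda_n\int_0^\infty e^{-rt}\bar\Lambda_n(t)\,dt\Big)^{-1}$$
whenever $r>0$ and the bracket is positive.

Fix $t>0$. Let $\pi_n$ be the probability that one ancestor's population is nonzero at time $\gamma_nt$. With $y_n(z)=W_n(\gamma_nt)(e^{z/n}-1)$,
$$Ee^{-zZ_n(\gamma_nt)}=\Big(1-\pi_n\frac{y_n(z)}{1+y_n(z)}\Big)^{z_n}.$$
The process $Z$ has branching mechanism $(bz+\gamma_*z^2)/a$, where $a=\lambda\sigma$. Hence
$$-\log Ee^{-zZ(t)}=\frac{Z_0e^{-bt/a}z}{1+\gamma_*W(t)z},\qquad W(t)=a^{-1}\int_0^te^{-bs/a}\,ds.$$

Suppose the one-dimensional distributions converge. Then $z_n\pi_ny_n(z)/(1+y_n(z))$ converges to this exponent. Taking the ratio of the values at $z=2$ and $z=1$ gives $W_n(\gamma_nt)/n\to\gamma_*W(t)$. Thus $W_n(\gamma_nt)/\gamma_n\to W(t)$ for every $t>0$.

The Laplace–Stieltjes transform of $W_n(\gamma_n\cdot)/\gamma_n$ is $1/\Theta_n(r)$, where
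$$\Theta_n(r)=\gamma_n(1-\lambda_nEL)+\lambda_n\int_0^\infty\gamma_n(1-e^{-rt/\gamma_n})\bar\Lambda_n(t)\,dt.$$
Restricting the integral to a large fixed interval shows that $\liminf_n\Theta_n(r)\ge b+dr$ for some $d>0$. So the transforms are bounded for large $r$. The extended continuity theorem [F, XIII.1] then gives $\Theta_n(r)\to b+ar$ for large $r$.

Since $\lambda_n\int t\bar\Lambda_n(t)\,dt\to a$, we conclude that
$$\int_0^\infty\big[rt-\gamma_n(1-e^{-rt/\gamma_n})\big]\bar\Lambda_n(t)\,dt\to0.$$
The bracket is nonnegative, and for $t\ge\delta\gamma_n$ it is at least a fixed positive multiple of $t$. Therefore
$$E[L^2;L>2\delta\gamma_n]\le\frac83\int_{\delta\gamma_n}^\infty t\bar\Lambda_n(t)\,dt\to0,$$
which is (L). ∎

### Comparison with the source

The source's Condition 4.3(2) bounds $EL^{2\alpha}$, so it implies (L). Write $p_k^{(n)}$ and $q_k^{(n)}$ for the litter and immigrant group laws. Then
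$$|\phi_n'(z)-\phi_n'(0)|\le\gamma_n\sum_{k\ge2}kp_k^{(n)}\min(1,kz/n),$$
$$|\psi_n'(z)-\psi_n'(0)|\le\frac{\gamma_n}n\sum_kkq_k^{(n)}\min(1,kz/n).$$
Under Condition 4.3(1), both right sides tend to zero. So $\phi$ and $\psi$ are linear and $Z$ is continuous. The source's theorem, with corrected constants, is therefore contained in the continuous case of Theorem 3(ii).

Once jumps are allowed, the layers cannot in general be omitted. For example, if $L\equiv1$ and $\lambda=1$, then $c=2$, while $m_n(t)\to e^t$ on $[0,1)$. By (15), a litter of size $zn$ raises the population by nearly $ezn$ before the increase settles at $2zn$.

## References

[B] A. Beurling, On the spectral synthesis of bounded functions, *Acta Math.* 81 (1949).

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[CPU] M. E. Caballero, J. L. Pérez Garmendia, G. Uribe Bravo, A Lamperti-type representation of continuous-state branching processes with immigration, *Ann. Probab.* 41 (2013).

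[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[G] A. Grimvall, On the convergence of sequences of branching processes, *Ann. Probab.* 2 (1974).

[HX] U. Horst, W. Xu, The microstructure of stochastic volatility models with self-exciting jump dynamics, *Ann. Appl. Probab.* 32 (2022).

[KW] K. Kawazu, S. Watanabe, Branching processes with immigration and related limit theorems, *Theory Probab. Appl.* 16 (1971).

[La] A. Lambert, The contour of splitting trees is a Lévy process, *Ann. Probab.* 38 (2010).

[Li] Z. Li, A limit theorem for discrete Galton–Watson branching processes with immigration, *J. Appl. Probab.* 43 (2006).

[LS] A. Lambert, F. Simatos, Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case, *J. Theoret. Probab.* 28 (2015).

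[LSZ] A. Lambert, F. Simatos, B. Zwart, Scaling limits via excursion theory: interplay between Crump–Mode–Jagers branching processes and processor-sharing queues, *Ann. Appl. Probab.* 23 (2013).

[S] S. Sagitov, General branching processes: convergence to Irzhina processes, *J. Math. Sci.* 69 (1994); A key limit theorem for critical branching processes, *Stochastic Process. Appl.* 56 (1995).

[X18] W. Xu, Scaling limits for Crump–Mode–Jagers processes with immigration via stochastic Volterra equations, arXiv:1809.05931.

[X24] W. Xu, Diffusion approximations for self-excited systems with applications to general branching processes, *Ann. Appl. Probab.* 34 (2024).
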